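\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\fP{{\mathfrak P}}
\def\fM{{\mathfrak M}}
\def\ch{{\mathrm{ch}}}
\def\tr{{\mathrm{tr}}}
\def\Rel{{\mathrm{Rel}}}
\def\dv{{\mathrm{div}}}
\def\odd{{\mathrm{odd}}}
\def\ev{{\mathrm{ev}}}
\def\us{{\mathbf u}}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{theo}{THEOREM}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf NONCOMMUTATIVE SPHERICAL MANIFOLDS OF ARBITRARY DIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf POISSON MODULI, REGULARITY AND THE METRIC PROBLEM}
\end{center}

\begin{abstract}
Connes and Dubois-Violette solved in dimension three the $K$-theoretic equations which define noncommutative spheres. We solve them near the round sphere in every dimension $n$. The solutions have $n+1$ coordinates. Their moduli space is locally the quotient by $SO(n+1)$ of the cone of unimodular quadratic Poisson structures on $\R^{n+1}$ which have the Euclidean quadratic form as a Casimir. The reason is that the vanishing of the lower components of the Chern character forces a Poincar\'e-Birkhoff-Witt property, and then amounts to the Calabi-Yau condition. On each ray of the cone, all but countably many small parameters give a noetherian Koszul Calabi-Yau domain, whose unit sphere has Hochschild dimension $n$ and a nonzero volume class.

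We also settle the metric problem in dimension three. The sphere $S^3_\us$ has a Dirac operator fulfilling the polynomial equation if and only if it is a $\theta$-deformation or an involutive twist of one. In all other cases, including the generic one related to Sklyanin algebras, the defining unitary is trivial in the $K$-theory of the $C^*$-algebra. The same obstruction occurs arbitrarily close to the round sphere in every dimension $n\geq 3$.
\end{abstract}

\section{Introduction}

A noncommutative spherical manifold of dimension $n$ is described by a $*$-algebra $\cA$ and a $K$-theory cycle whose matrix entries generate $\cA$ \cite{C00}, \cite{CL}, \cite{CDV1}. Put $q=2^m$. For $n=2m$ the cycle is a projection $e\in M_q(\cA)$, and for $n=2m+1$ it is a unitary $U\in M_q(\cA)$. The equations are, respectively,
\begin{equation}
\ch_k(e)=0,\qquad \ch_{k+\frac12}(U)=0\qquad (0\leq k<m).
\label{ch}
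\end{equation}
The first component of the Chern character which is not required to vanish is a Hochschild cycle, the volume form. A metric is a Dirac operator which represents this cycle by the chirality, or by $1$ in the odd case.

\medskip\noindent
For $n=2$ the solutions are commutative \cite{C00}. For $n=3$, Connes and Dubois-Violette found all of them \cite{CDV1}. They are the quotients of a three-parameter family $S^3_\us$, which is generically related to the Sklyanin algebras. Two questions were left open.

The first concerns higher dimensions, which are set aside in \cite{CDV2}. Families of examples are known: the $\theta$-deformations and suspensions of \cite{CL}, \cite{CDV1}, and the products of \cite{DVL}. We know of no published classification for any $n\geq4$, even near the round sphere. Dubois-Violette and Landi expect the associated quadratic algebras to be Koszul, Artin-Schelter regular and Calabi-Yau in every dimension \cite[\S2.3]{DVL}.

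The second concerns the metric. Dirac operators were constructed in \cite{CL}, \cite{CDV1} for $\theta$-deformations. The metric aspect of the general $S^3_\us$ is the stated goal of the last section of \cite{CDV1}, and is announced again in \cite{CDV03}.

\medskip\noindent
Our main result (Theorem \ref{main}) classifies the solutions close to the round sphere for all $n$. Let $N=n+1$, and let $\fP_\R$ be the cone of real quadratic Poisson structures on $\R^N$ which preserve the Lebesgue measure and have $Q=\sum(x^a)^2$ as a Casimir. The maximal solutions close to the round sphere are given by
\[
x^ax^b-x^bx^a=i\sum_{c,d}\Psi(\pi)^{ab}_{cd}\,x^cx^d,\qquad \sum_a(x^a)^2=1,
\]
where $\pi$ runs through a neighbourhood of $0$ in $\fP_\R$, and $\Psi$ is an analytic map tangent to the identity. The parameter $\pi$ is unique up to rotation. No assumption is made on the number of coordinates or on the size of the algebra. Theorem \ref{reg} then proves the expectation of \cite{DVL} at all but countably many points of every analytic arc through the round sphere. It also shows that the spheres at these points have Hochschild dimension $n$ and a nonzero volume class.

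\medskip\noindent
The answer to the second question is mostly negative, and in dimension three it is complete (Theorem \ref{metric}). A Dirac operator exists exactly on the two critical curves $C_\pm$ of \cite{CDV1}. Elsewhere $U$ can be joined to $1$ through invertible matrices over the $C^*$-algebra, and this contradicts the index formula.

\medskip\noindent
Several ideas are borrowed. The correspondence between quadratic Poisson structures and flat deformations of the polynomial algebra is due to Kontsevich \cite{K1}, \cite{K2}, following Drinfeld \cite{Dr}. Dolgushev \cite{Dol} related unimodularity to the Calabi-Yau property; see \cite{CCEY} for the Koszul dual side. Pym \cite[\S2]{Pym} deduced an isomorphism of analytic germs for Calabi-Yau deformations. His is the closest earlier result to our Section \ref{poisson}, which adds the Casimir, the real structure and equivariance. The Clifford algebra of a central quadric appears in \cite{SV}, \cite{HY} and in \cite[\S2.5]{DVL}, where it is attributed to Bellon, Connes and Dubois-Violette. In those works regularity is a hypothesis. The new point here is that the equations (\ref{ch}) themselves imply flatness, and that they are equivalent to the Calabi-Yau condition. On the metric side, Hawkins \cite{Haw} found obstructions for spectral triples which deform smoothly from a Riemannian manifold. Ours applies to a single algebra and to any Dirac operator on it. The homotopy that we use follows the scaling flow of \cite{CDV1}.

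\medskip\noindent
The paper is arranged as follows. Section \ref{frames} reduces the equations to a finite-dimensional problem in a Clifford algebra. Section \ref{cy} identifies the infinitesimal solutions with Calabi-Yau algebras having a central quadric. Section \ref{poisson} proves the classification, and Section \ref{regular} treats regularity and the Hochschild dimension. Section \ref{examples} gives examples, among them an explicit sphere for each nonabelian compact Lie algebra. Section \ref{dirac} is devoted to Dirac operators. Section \ref{further} lists what remains open, and the Appendix proves a lemma on Koszul algebras over local rings.

\medskip\noindent
Throughout, $n\geq2$ and $N=n+1$. We write $\cC$ for the complex Clifford algebra with odd hermitian generators $\gamma_1,\dots,\gamma_N$ and relations $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. In the basis of ordered monomials, $\tau$ is the coefficient of $1$ and $\lambda$ is the coefficient of $\gamma_1\cdots\gamma_N$. The form $\tau$ is a faithful positive trace. The form $\lambda$ is a supertrace, and the pairing $\lambda(uv)$ is nondegenerate. Every supertrace is a multiple of $\lambda$, because the supercommutators with the $\gamma_a$ span all the other monomials. These algebraic notions make sense over any commutative $\mathbb Q$-algebra $R$, and we then write $\cC_R$. A graded $R$-module is called {\sl flat} if its components are free of finite rank. A {\sl test ring} is a local Artin $\C$-algebra with residue field $\C$; its maximal ideal is $\fm$. Finally $[u,v]_\pm=uv\pm vu$.

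\section{Spherical manifolds and Clifford frames}\label{frames}

We first write the equations in a form which does not depend on the parity of $n$. Let $\cA$ be a unital $*$-algebra and $\tilde\cA=\cA/\C1$. For $s=\sum_jw_j\otimes a_j\in\cC^\odd\otimes\cA$, put
\[
c_k(s)=\sum\lambda(w_{j_1}\cdots w_{j_k})\,a_{j_1}\otimes\cdots\otimes a_{j_k}\ \in\ \cA\otimes\tilde\cA^{\otimes(k-1)}.
\]
This vanishes unless $k\equiv N$ mod $2$. A {\sl solution} is a pair $(\cA,s)$ such that the components of $s$ generate $\cA$ and
\begin{equation}
s=s^*,\qquad s^2=1,\qquad c_k(s)=0\quad(1\leq k\leq n).
\label{sol}
\end{equation}
If $n=2m$, then $\cC^\odd=M_q(\C)\varepsilon$ with $\varepsilon$ a central hermitian unitary. We have $s=\varepsilon(2e-1)$, and $c_{2k+1}(s)$ is a nonzero multiple of $\ch_k(e)$. If $n=2m+1$, then $\cC=M_{2q}(\C)$ and $s=\left(\begin{smallmatrix}0&U\\U^*&0\end{smallmatrix}\right)$, and $c_{2k+2}(s)$ is a nonzero multiple of $\ch_{k+\frac12}(U)$. So (\ref{sol}) is the system (\ref{ch}), and the volume form is $c_N(s)$. The round sphere is $s=\sum\gamma_a\otimes x^a$ with commuting $x^a$.

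\medskip\noindent
A {\sl frame} over $R$ is an $N$-tuple $\Gamma=(\Gamma_a)$ of odd elements of $\cC_R$ such that
\begin{equation}
\tau(\Gamma_a\Gamma_b)=\delta_{ab},\qquad \lambda(\Gamma_{a_1}\cdots\Gamma_{a_k})=0\quad(k\leq n).
\label{frame}
\end{equation}
It is {\sl free} if the $2^N$ ordered monomials $\Gamma_I=\Gamma_{i_1}\cdots\Gamma_{i_k}$, $i_1<\dots<i_k$, form a basis of $\cC_R$. The frame $\gamma=(\gamma_a)$ is free. So is every complex frame close to $\gamma$, and every frame over a local ring which reduces to $\gamma$.

The following lemma is the source of all the rigidity in this paper. Let $F_k$ be the span of the products of at most $k$ of the $\Gamma_a$, and let $E=\bigoplus_kF_k/F_{k-1}$.

\begin{lemma}\label{pbw}
Let $\Gamma$ be a free frame over a local ring $R$. Then $F_k$ has the basis $(\Gamma_I)_{|I|\leq k}$, and $F_k$ is the orthogonal of $F_{n-k}$ for the pairing $\lambda(uv)$. The algebra $E$ is flat with Hilbert series $(1+t)^N$. The form $\lambda$ induces on $E$ a supertrace of degree $N$, and the pairings $E_k\times E_{N-k}\to R$ are perfect.
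\end{lemma}

\noindent Let $F'_k$ be the span of the $\Gamma_I$ with $|I|\leq k$. By (\ref{frame}),
\[
F'_k\subset F_k\subset F_{n-k}^\perp\subset (F'_{n-k})^\perp .
\]
The two ends are direct summands of $\cC_R$. They have the same rank, since
\[
\sum_{j\leq k}\binom Nj+\sum_{j\leq N-1-k}\binom Nj=2^N .
\]
So the four modules are equal, and all the assertions follow. $\square$

\medskip\noindent
Let $V$ be the free module with basis $x^1,\dots,x^N$, and let $(\theta_a)$ be the dual basis. Put $\delta=\sum x^a\otimes x^a$, and write $Q$ for the image of $\delta$ in any quotient of the tensor algebra $T(V)$. For a free frame and $s=\sum\Gamma_a\otimes x^a$ we have
\[
s^2-1\otimes Q=\sum_{a,b}(\Gamma_a\Gamma_b-\delta_{ab})\otimes x^ax^b .
\]
The elements $\Gamma_a\Gamma_b-\delta_{ab}$ lie in the even part of $F_2\cap\ker\tau$, which maps isomorphically onto $E_2$. Thus the equation $s^2=1\otimes Q$ is equivalent to the quadratic relations
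\[
\Rel=E_2^*\subset V\otimes V ,
\]
where $E_2$ is viewed as a quotient of $V^*\otimes V^*$ through $\theta_a\mapsto\Gamma_a$. We put
\[
A_\Gamma=T(V)/(\Rel),\qquad \cA_\Gamma=A_\Gamma/(Q-1).
\]
Since $s$ commutes with $s^2$, the element $Q$ is central in $A_\Gamma$. For a hermitian frame these are $*$-algebras with $x^{a*}=x^a$.

\medskip\noindent
The {\sl coefficient space} $W(s)$ of a solution consists of the elements $(\mathrm{id}\otimes f)(s)$, where $f$ is a linear form on $\cA$ with $f(1)=0$. Its dimension is the number of independent coordinates. We say that a solution is {\sl close to the round sphere} if $W(s)$ contains hermitian elements close to $\gamma_1,\dots,\gamma_N$. After orthonormalization these elements satisfy (\ref{frame}), by (\ref{sol}), so they form a free frame close to $\gamma$.

\begin{theo}\label{reduction}
For every free hermitian frame $\Gamma$, the pair $(\cA_\Gamma,\sum\Gamma_a\otimes x^a)$ satisfies (\ref{sol}). Conversely, let $(\cA,s)$ be a solution such that $W(s)$ contains a free hermitian frame $\Gamma$. Then $\dim W(s)=N$, and $(\cA,s)$ is a quotient of this pair.
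\end{theo}

\noindent The first assertion is clear from (\ref{frame}). For the second, let $f$ be any linear form on $\cA$ and $w=(\mathrm{id}\otimes f)(s)$. Equation (\ref{sol}) gives $\lambda(w\Gamma_{a_1}\cdots\Gamma_{a_j})=0$ for $j\leq n-1$. By Lemma \ref{pbw}, $w\in F_{n-1}^\perp=F_1$. Since $w$ is odd, it is a linear combination of the $\Gamma_a$. Hence $s=\sum\Gamma_a\otimes x^a$ with hermitian $x^a\in\cA$. Applying $\tau$ to $s^2=1$ gives $Q=1$, and the relations $\Rel$ follow. $\square$

\medskip\noindent
Two hermitian frames are {\sl equivalent} if they differ by conjugation by an even unitary of $\cC$ and by an element of $O(N)$ acting on the index $a$. We let $\fM_n$ be the space of equivalence classes. For $n=3$ the conjugations are the changes $U\mapsto V_1UV_2$ with $V_1,V_2\in U(2)$. The frames are then the orthonormal bases of the Lagrangian subspaces of $M_2(\C)\simeq\C^4$, and $\fM_3$ is the moduli space of \cite{CDV1}, \cite{CDV2}.

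\medskip\noindent
For $\Gamma=\gamma$ the space $\Rel$ consists of the antisymmetric tensors. For $\Gamma$ close to $\gamma$, or reducing to $\gamma$, it is therefore spanned by relations of the form
\begin{equation}
x^ax^b-x^bx^a=i\sum_{c,d}p^{ab}_{cd}\,x^cx^d ,
\label{rel}
\end{equation}
with $p$ antisymmetric in $a,b$ and symmetric in $c,d$. Let $T$ be the space of complex tensors with these symmetries. It is the space of quadratic bivector fields on $\C^N$. The tensor $p=p(\Gamma)\in T$ is a regular function of $\Gamma$ near $\gamma$. It is invariant under conjugation of $\Gamma$ and equivariant under rotations, and $p(\Gamma^*)=\overline{p(\Gamma)}$. We shall often use the fact that the span of the relations (\ref{rel}) contains no nonzero symmetric tensor.

\section{The Chern character and the Calabi-Yau condition}\label{cy}

In this section $R$ is a test ring. Let $X(R)$ be the set of frames over $R$ which reduce to $\gamma$. Let $G(R)$ be the group of conjugations of $\cC_R$ by even elements congruent to $1$ modulo $\fm$.

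For $p\in T\otimes\fm$, let $A_p$ be the $R$-algebra defined by (\ref{rel}), and let $\Rel$ be its module of relations. Suppose that $A_p$ is flat. By Lemma \ref{koszul} of the Appendix, the quadratic dual $A_p^!$ is a flat deformation of the exterior algebra, and the dual of its top component is
\[
\bigcap_jV^{\otimes j}\otimes\Rel\otimes V^{\otimes(N-2-j)}=R\,\omega
\]
for some tensor $\omega\in V^{\otimes N}$. We say that $\omega$ is {\sl cyclic} if
\[
\omega_{a_1\dots a_N}=(-1)^{N-1}\omega_{a_Na_1\dots a_{N-1}} .
\]
This means that $\omega$ is a supertrace on $A^!_p$, and it is the Calabi-Yau condition for $A_p$. Let $Y(R)$ be the set of $p\in T\otimes\fm$ such that
\begin{center}
$A_p$ is flat,\qquad $Q$ is central in $A_p$,\qquad $\omega$ is cyclic.
\end{center}

\begin{proposition}\label{dict}
The map $\Gamma\mapsto p(\Gamma)$ induces a bijection $X(R)/G(R)\to Y(R)$.
\end{proposition}

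\noindent Let $\Gamma\in X(R)$. By Lemma \ref{pbw}, $E$ is a flat deformation of the exterior algebra. By Lemma \ref{koszul}, $E$ is quadratic and its dual $A_\Gamma$ is flat. We have seen that $Q$ is central. We can take $\omega_{a_1\dots a_N}=\lambda(\Gamma_{a_1}\cdots\Gamma_{a_N})$, which is cyclic. So $p(\Gamma)\in Y(R)$.

\medskip\noindent
Conversely let $p\in Y(R)$ and $A=A_p$. We construct a frame in three steps.

\medskip\noindent
{\sl The Clifford algebra.} Since $Q$ is not a zero divisor modulo $\fm$, the algebra $B=A/(Q)$ is a flat deformation of the Koszul algebra $\C[x]/(Q)$. Its module of relations is $\Rel\oplus R\delta$. By Lemma \ref{koszul}, $S=B^!$ is flat. Let $w\in S_2=(\Rel\oplus R\delta)^*$ be the linear form which vanishes on $\Rel$ and takes the value $1$ on $\delta$. Then $S/(w)=A^!$. Modulo $\fm$, the algebra $S$ has the relations $\theta_a\theta_b+\theta_b\theta_a=2\delta_{ab}w$ and is free over $\C[w]$.

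In $S\otimes_RA$ the element $\sum\theta_a\otimes x^a$ has square $w\otimes Q$. It commutes with its square and $Q$ is central, so
\[
\sum_a(\theta_aw-w\theta_a)\otimes x^aQ=0 .
\]
The $x^aQ$ are independent modulo $\fm$, hence are part of a basis of $A_3$. Therefore $w$ is central in $S$. It is not a zero divisor, because this is true modulo $\fm$. It follows that
\[
\cC_p=S/(w-1)
\]
is a filtered superalgebra with associated graded algebra $A^!$. In particular it is a free $R$-module of rank $2^N$, and it reduces to $\cC$.

The algebra $\cC$ is semisimple, so its Hochschild cohomology vanishes in positive degrees. The same is true of the subcomplex of even cochains, which is a direct summand. Hence there is an isomorphism of superalgebras $\cC_p\simeq\cC_R$ reducing to the identity, and it is unique up to $G(R)$. Let $\Gamma_a$ be the image of $\theta_a$.

\medskip\noindent
{\sl The trace conditions.} Let $\lambda'$ be the projection of $\cC_p$ onto $F_N/F_{N-1}=A^!_N$, followed by $\omega$. We claim that $\lambda'$ is a supertrace. It suffices to check that it kills the supercommutator of $\theta_a$ with a homogeneous element $y$. All elements of parity $N-1$ lie in $F_{N-1}$. So the claim is trivial if $y$ has parity $N$. If $y$ has parity $N-1$, then $y\in F_{N-1}$, and $\lambda'(\theta_ay)$ and $\lambda'(y\theta_a)$ can be computed in $A^!$. The claim then follows from the cyclicity of $\omega$. Since $\lambda'$ is onto $R$, it is an invertible multiple of $\lambda$. Therefore $\lambda(F_n)=0$.

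\medskip\noindent
{\sl Normalization.} In $\cC_R\otimes_RA$ we have $(\sum\Gamma_a\otimes x^a)^2=1\otimes Q$. Applying $\tau$ shows that the symmetric tensor $\tau(\Gamma_a\Gamma_b)-\delta_{ab}$ belongs to $\Rel$, so it is zero. Thus $\Gamma\in X(R)$. Its graded algebra $E$ is $A^!$, so $p(\Gamma)=p$.

\medskip\noindent
Finally let $\Gamma'\in X(R)$ be any frame with $p(\Gamma')=p$. The defining relations of $\cC_p$ are $\sum r^{ab}\theta_a\theta_b=\sum r^{aa}$ for $r\in\Rel^\perp$. Pairing the equation $(\sum\Gamma'_a\otimes x^a)^2=1\otimes Q$ with $r\in A_2^*$ shows that the $\Gamma'_a$ satisfy them. The resulting map $\cC_p\to\cC_R$ reduces to the identity and is an isomorphism. Hence $\Gamma'$ is conjugate to $\Gamma$ under $G(R)$. $\square$

\section{The Poisson cone and the moduli space}\label{poisson}

Let $\fP\subset T$ be the subscheme defined by
\begin{equation}
[\pi,\pi]=0,\qquad [\pi,Q]=0,\qquad \dv\,\pi=0 ,
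\label{cone}
\end{equation}
where the bracket is that of Schouten and $(\dv\,\pi)^b=\sum_a\partial_a\pi^{ab}$. The first equation is quadratic and the other two are linear. We write $\fP_\R$ for the set of real points. For a test ring $R$ we write $P(R)$ for the set of solutions of (\ref{cone}) in $T\otimes\fm$.

\medskip\noindent
We use Kontsevich's formality theorem \cite{K1} and Shoikhet's extension of it to Hochschild chains \cite{Sh}. Let $\cO=\C[x^1,\dots,x^N]$. Give the weight $1$ to $x^a$ and $dx^a$, and the weight $-1$ to $\partial_a$. The two formality morphisms are sums of $GL_N$-invariant contractions of derivatives. So they restrict to quasi-isomorphisms for polynomial coefficients, and they preserve the weight. They remain quasi-isomorphisms after twisting by a Poisson bivector $\pi\in T\otimes\fm$, as one sees by filtering by the powers of $\fm$. This gives the following facts.

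\begin{itemize}
\item[(F1)] Each Poisson bivector $\pi\in T\otimes\fm$ defines a flat graded deformation $\cO_\pi=(\cO\otimes R,\star)$, naturally in $R$ and equivariantly under $GL_N(R)$. We normalize it so that $f\star g-g\star f=i\pi(df,dg)+O(\pi^2)$. Every flat graded deformation of $\cO$ over $R$ is isomorphic to some $\cO_\pi$, by a graded isomorphism which reduces to the identity.
\item[(F2)] There is a weight-preserving $R$-linear isomorphism $f\mapsto\hat f$ from the Casimirs of $\pi$ onto the center of $\cO_\pi$. It is natural and equivariant, and it is given by a formula which reduces to the identity modulo $\fm$.
\item[(F3)] The Hochschild homology of $\cO_\pi$ over $R$ is isomorphic, as an $R$-module and weight by weight, to the homology of the polynomial forms with the differential $L_\pi=[d,i_\pi]$.
\end{itemize}

\noindent The next lemma is a version over test rings of the theorem of Dolgushev \cite{Dol}.

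\begin{lemma}\label{unimod}
The tensor $\omega$ of $\cO_\pi$ is cyclic if and only if $\dv\,\pi=0$.
\end{lemma}

\noindent We compare the two sides of (F3) in degree $N$ and weight $N$. In the normalized Hochschild complex, the chains of this degree and weight are the $1\otimes y$ with $y\in V^{\otimes N}$, and there are no boundaries. Let $\sigma$ be the cyclic permutation of $V^{\otimes N}$. The chain $1\otimes y$ is a cycle if and only if $y\in R\omega$ and $y=(-1)^{N-1}\sigma y$. So the homology is the annihilator in $R$ of $\omega-(-1)^{N-1}\sigma\omega$. On the other side, the forms of this degree and weight are the multiples of $dx^1\cdots dx^N$, and the homology is the annihilator of $\dv\,\pi$. These two ideals of $R$ have the same length. Hence one is equal to $R$ if and only if the other is. $\square$

\begin{proposition}\label{formal}
There is a bijection $\Phi:P(R)\to Y(R)$, natural in $R$, such that $\Phi(\pi)=\pi$ when $\fm^2=0$.
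\end{proposition}

\noindent Let $\pi\in P(R)$. By Lemma \ref{koszul}, $\cO_\pi$ is a quadratic algebra. Its central element $\hat Q$ can be written uniquely as $\sum g_{ab}\,x^a\star x^b$, with $g$ symmetric and congruent to $1$. Let $g^{1/2}$ be the square root given by the binomial series. In the generators $g^{1/2}x$, the element $\hat Q$ is the sum of the squares, and the relations have the form (\ref{rel}). We define $\Phi(\pi)$ to be their tensor $p$. By Lemma \ref{unimod} it lies in $Y(R)$. The map $\Phi$ is natural and commutes with orthogonal matrices over $R$, and it is the identity when $\fm^2=0$.

Being natural, $\Phi$ is a morphism from the formal completion of $\fP$ at $0$ to that of $T$. Its tangent map is injective, so it is a closed embedding. In particular it is injective on $P(R)$.

Now let $p\in Y(R)$. By (F1), $A_p\simeq\cO_\pi$ for some $\pi$. By (F2), the central element $Q$ of $A_p$ comes from a Casimir of $\pi$, which is a quadratic form congruent to $Q$. After a linear change of variables congruent to $1$, we may assume that this Casimir is $Q$. By Lemma \ref{unimod}, $\pi\in P(R)$. We obtain a graded isomorphism $A_p\simeq A_{\Phi(\pi)}$ which preserves $Q$. Let $h\equiv1$ be its matrix. The symmetric tensor $h\delta-\delta$ is a relation, so it is zero and $h$ is orthogonal. Then $p=h\Phi(\pi)=\Phi(h\pi)$, and $\Phi$ is surjective. $\square$

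\medskip\noindent
It remains to pass from formal solutions to actual hermitian ones. We do not need the series $\Phi$ to converge.

\begin{theo}\label{main}
There exist an open ball $\mathcal B$ centered at $0$ in the space of real quadratic bivectors, an $SO(N)$-equivariant analytic embedding $\Psi(\pi)=\pi+O(\pi^2)$ of $\mathcal B$ in that space, and an analytic family of free hermitian frames $\Gamma(\pi)$, $\pi\in\fP_\R\cap\mathcal B$, with the following properties.

$(i)$ One has $\Gamma(0)=\gamma$ and $p(\Gamma(\pi))=\Psi(\pi)$.

$(ii)$ The map $\pi\mapsto\Gamma(\pi)$ induces a homeomorphism of $(\fP_\R\cap\mathcal B)/SO(N)$ onto a neighbourhood of the round sphere in $\fM_n$.

$(iii)$ Up to conjugation of $s$ by an even unitary of $\cC$, every solution of (\ref{ch}) close enough to the round sphere is a quotient of one of the solutions
\[
\cA_{\Gamma(\pi)}=\C\langle x^1,\dots,x^N\rangle\Big/\Big([x^a,x^b]_--i\sum_{c,d}\Psi(\pi)^{ab}_{cd}x^cx^d,\ \ \sum_a(x^a)^2-1\Big).
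\]
\end{theo}

\noindent {\sl A slice.} The group of even invertible elements of $\cC$, modulo scalars, acts on $(\cC^\odd)^N$ by conjugation. An even element which commutes with all the $\gamma_a$ is a scalar, so the action is infinitesimally free at $\gamma$. Let $L$ be the orthogonal complement of the tangent space $[\cC^\ev,\gamma]$ of the orbit, for the scalar product defined by $\tau$. Let $\Sigma$ be the germ at $\gamma$ of the intersection of $\gamma+L$ with the complex scheme (\ref{frame}). By the formal inverse function theorem, the $R$-points of $\Sigma$ form a system of representatives of $X(R)/G(R)$.

Rotations of $\gamma$ are induced by even unitaries. Reflections are not, since conjugation by an even unitary preserves $\lambda$. So, modulo scalars, the stabilizer of $\gamma$ in the compact group which defines equivalence is $SO(N)$. This stabilizer preserves $L$, and so does the involution $*$. The hermitian part of $L$ is the normal space to the orbit of $\gamma$ under the compact group. By the slice theorem, the germ of $\fM_n$ at the round sphere is the quotient by $SO(N)$ of the set of hermitian points of $\Sigma$.

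By Propositions \ref{dict} and \ref{formal}, the map $p$ identifies the formal completion of $\Sigma$ with the image of $\Phi$. So $p$ embeds $\Sigma$ as an analytic subgerm of $(T,0)$. Let $I$ be the ideal of this subgerm. It is invariant under the compact group $K$ generated by $SO(N)$ and complex conjugation. Since $p$ is injective on $\Sigma$ and $p(\Gamma^*)=\overline{p(\Gamma)}$, the hermitian points of $\Sigma$ correspond to the real zeros of $I$.

\medskip\noindent
{\sl Linearization.} Extend $\Phi$ to a formal automorphism of $T$ tangent to the identity. It takes the homogeneous ideal of $\fP$ to the completion of $I$. This has two consequences. The ideal of initial forms of $I$ is the ideal of $\fP$. Moreover the image of the Euler field $\mathcal E$ of $T$ is a formal vector field $\mathcal E+O(2)$ which preserves the completion of $I$.

The analytic vector fields which preserve $I$ form the kernel of a linear map between finitely generated modules over the ring of convergent series. Completion is exact, so they are dense among the formal vector fields with this property. Hence some convergent field $\xi=\mathcal E+O(2)$ preserves $I$. Averaging over $K$, we may assume that $\xi$ is $K$-invariant.

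All eigenvalues of the linear part of $\xi$ are equal to $1$. By Poincar\'e's linearization theorem \cite[Ch.~5]{Ar}, there is a unique analytic germ $\Psi=\mathrm{id}+O(2)$ which takes $\mathcal E$ to $\xi$. By uniqueness it commutes with $K$. The ideal $\Psi^*I$ is stable under $\mathcal E$, so it is generated by homogeneous polynomials. It has the same initial forms as $I$. Therefore it is the ideal of $\fP$.

Thus $\Psi$ maps the germ of $\fP$ onto $p(\Sigma)$, and respects real points and rotations. We put $\Gamma(\pi)=(p|_\Sigma)^{-1}(\Psi(\pi))$. This proves $(i)$ and $(ii)$, and $(iii)$ follows from Theorem \ref{reduction}. $\square$

\section{Regularity and Hochschild dimension}\label{regular}

Use the monomials in the $\gamma_a$ to give coordinates to frames. We say that a complex frame $\Gamma$ {\sl specializes to} $\gamma$ if every polynomial with rational coefficients which vanishes at $\Gamma$ also vanishes at $\gamma$.

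Let $\Gamma(t)$ be any real analytic arc of frames with $\Gamma(0)=\gamma$, defined on an interval of any length. A polynomial either vanishes on the whole arc or has countably many zeros on it. So $\Gamma(t)$ specializes to $\gamma$ for all but countably many $t$. This applies in particular to the arcs $\Gamma(t\pi)$ of Theorem \ref{main}, whose classes fill a neighbourhood of the round sphere.

\begin{theo}\label{reg}
Let $\Gamma$ be a frame which specializes to $\gamma$. Then $\Gamma$ is free, and the following holds.

$(i)$ The algebra $A_\Gamma$ is a noetherian domain with Hilbert series $(1-t)^{-N}$. It is Koszul, Artin-Schelter regular and Calabi-Yau of dimension $N$.

$(ii)$ The algebra $\cA_\Gamma$ is a noetherian domain. Its polynomials of degree at most $k$ form a space of the same dimension as for $S^n$.

$(iii)$ The Hochschild dimension of $\cA_\Gamma$ is $n$, and the volume form $c_N(s)$ has a nonzero class in $HH_n(\cA_\Gamma)$.
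\end{theo}

\noindent By hypothesis, $\Gamma\mapsto\gamma$ defines a homomorphism to $\mathbb Q$ from the $\mathbb Q$-subalgebra of $\C$ generated by the coordinates of $\Gamma$. By Chevalley's extension theorem, the localization at its kernel is dominated by a valuation ring $R$ with fraction field $\C$. Let $\kappa$ be the residue field. Then $\Gamma$ is a frame over $R$ which reduces to $\gamma$, and so it is free.

Lemmas \ref{pbw} and \ref{koszul} show that the corresponding $R$-algebra $A_R$ is flat, reduces to $\kappa[x]$, and has an exact Koszul complex. Hence $A=A_\Gamma=A_R\otimes_R\C$ is Koszul with the stated Hilbert series, and $A^!=E$. By Lemma \ref{pbw}, $E$ is a Frobenius algebra of length $N$ whose Frobenius form is a supertrace. A Koszul algebra with such a dual is Artin-Schelter regular and Calabi-Yau of dimension $N$ \cite{DV}, \cite{BSW}.

Each nonzero homogeneous element of $A$ has a scalar multiple in $A_R$ with nonzero reduction. Since $\kappa[x]$ is a domain, so is $A$. Let $J$ be a graded left or right ideal of $A$. As $R$ is a valuation ring, $J\cap A_R$ is a direct summand of $A_R$ in each degree. Its reduction is therefore an ideal of $\kappa[x]$ with the same Hilbert function as $J$. So graded one-sided ideals satisfy the ascending chain condition, and $A$ is noetherian. This proves $(i)$.

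The algebra $A_R/(Q)$ is flat and reduces to $\kappa[x]/(Q)$, which is a domain because $N\geq3$. By the same argument $A/(Q)$ is a noetherian domain with the classical Hilbert series. It is the associated graded algebra of $\cA=\cA_\Gamma$, and $(ii)$ follows.

\medskip\noindent
For $(iii)$ we use polar coordinates. Let $Z=\C[t,t^{-1}]$, and let $A'=A\otimes_{\C[Q]}Z$ with $Q=t^2$. This graded algebra has the central unit $t$ of degree one, so $A'\simeq\cA\otimes Z$. It is flat over $A$ on both sides. The bimodule $A'\otimes_AA'$ is the direct sum of $A'$ and of a bimodule killed by $t\otimes1+1\otimes t$. Let $M$ be an $A'$-bimodule on which the two actions of $t$ agree. Then $t\otimes1+1\otimes t$ is invertible on $M$, so
\begin{equation}
H^*(A',M)=H^*(A,M),\qquad H_*(A',M)=H_*(A,M).
\label{etale}
\end{equation}
The right-hand sides vanish above degree $N$, by the Koszul bimodule resolution.

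Take for $M$ an $\cA$-bimodule, with $t$ acting by $1$. The K\"unneth formula gives $H^{k+1}(A',M)=H^{k+1}(\cA,M)\oplus H^k(\cA,M)$. Hence $H^k(\cA,M)=0$ for $k>n$, and the Hochschild dimension of $\cA$ is at most $n$.

Next take $M=A'$, and let
\[
v=\sum\lambda(\Gamma_{a_1}\cdots\Gamma_{a_N})\,1\otimes x^{a_1}\otimes\cdots\otimes x^{a_N}.
\]
This is a nonzero cycle of top degree in the Koszul complex which computes $H_*(A,A')$. By (\ref{etale}) its class in $HH_N(A')$ is nonzero. Since $HH_N(\cA)=0$, we have $HH_N(A')=HH_n(\cA)\otimes Z\,dt$. The class of $v$ has weight $N$, so it is $\beta\otimes t^{N-1}dt$ with $\beta\neq0$. Now take the cap product with the derivation $t\partial_t$, which fixes each $x^a\in A'$, and then put $t=1$. The class becomes $\pm\beta$, and the chain $v$ becomes $\pm c_N(s)$. So $c_N(s)$ is not a boundary, and the Hochschild dimension is exactly $n$. $\square$

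\section{Examples}\label{examples}

By Theorems \ref{main} and \ref{reg}, every nonzero element of $\fP_\R$ is tangent to a curve of solutions, of which all but countably many are spherical manifolds of Hochschild dimension $n$.

\medskip\noindent
{\sl Low dimensions.} Contracting $\pi$ with $dx^1\cdots dx^N$ gives an $(N-2)$-form $\alpha$ with quadratic coefficients. The linear equations in (\ref{cone}) become $d\alpha=0$ and $dQ\wedge\alpha=0$. By de Rham's division lemma, $\alpha=dQ\wedge d\eta$ for $N\geq4$, where $\eta$ is an $(N-4)$-form with quadratic coefficients; for $N=3$ one finds $\alpha=0$. This recovers the rigidity of $S^2$. For $N=4$, $\eta$ is a quadratic form defined modulo $Q$, and the Jacobi identity is automatic. So $\fP_\R$ is the space of traceless symmetric $4\times4$ matrices, and its quotient by $SO(4)$ gives the three parameters of \cite{CDV1}.

\medskip\noindent
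{\sl Abelian and solvable structures.} For a $\theta$-deformation, $p$ is a linear combination of the bivectors $X_j\wedge X_k$, where the $X_j$ are commuting infinitesimal rotations. A different family is obtained on $\R^N=\R^{n-1}\times\C$, with coordinates $(y,z)$, from an arbitrary real traceless matrix $M$ of size $n-1$:
\[
\{y_j,y_k\}=0,\qquad\{y_j,z\}=i(My)_j\,z,\qquad\{z,\bar z\}=2i\langle y,My\rangle .
\]
The equations (\ref{cone}) are checked directly, and the last of them is $\tr M=0$.

\medskip\noindent
{\sl Compact Lie algebras.} Let $\mathfrak g$ be a nonabelian compact Lie algebra of dimension $n$, with an invariant scalar product. Its structure constants $f_{abc}$ in an orthonormal basis are totally antisymmetric. The bracket $\{y^a,y^b\}=t\sum f_{abc}y^c$, with $t=x^N$ central, belongs to $\fP_\R$. Here frames can be written in closed form, by means of Kostant's cubic element \cite{Kos}
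\[
\Xi=\frac i6\sum_{a,b,c\leq n}f_{abc}\gamma_a\gamma_b\gamma_c .
\]
It is hermitian and anticommutes with $\gamma_N$, and $[\gamma_a,\Xi]_+=i\sum f_{abc}\gamma_b\gamma_c$. By the Jacobi identity $\Xi^2$ is a positive scalar. We rescale the bracket so that $\Xi^2=1$. For $0<\phi<\pi/2$ put
\begin{equation}
\Gamma_a=\gamma_a\quad(a\leq n),\qquad\Gamma_N=\cos\phi\,\gamma_N+\sin\phi\,\Xi .
\label{kostant}
\end{equation}
Let $\cC'_k$ be the span of the products of at most $k$ of $\gamma_1,\dots,\gamma_n$. We have $\Gamma_N^2=1$ and $[\gamma_a,\Gamma_N]_+\in\cC'_2$. By induction, a product of $k$ of the $\Gamma$'s lies in $\cC'_k+\Gamma_N\cC'_{k-1}$. The form $\lambda$ vanishes on this space for $k\leq n$. So (\ref{kostant}) is a hermitian frame, and it is free because $\cos\phi\neq0$. Expanding $s^2$ for $s=\sum\gamma_a\otimes y^a+\Gamma_N\otimes t$ gives the relations
\begin{equation}
[t,y^a]_-=0,\qquad[y^a,y^b]_-=-2i\sin\phi\ t\sum_cf_{abc}\,y^c .
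\label{env}
\end{equation}
Thus $A_\Gamma$ is the homogenized enveloping algebra of $\mathfrak g$. We denote the sphere by $S^n_{\mathfrak g,\phi}$. It tends to the round sphere as $\phi\to0$.

\section{The metric problem}\label{dirac}

A {\sl Dirac operator} for a solution $(\cA,s)$ will mean a regular spectral triple $(\cA,\mathcal H,D)$, of the same parity as $n$, with the following two properties. First, $(1+D^2)^{-1/2}\in\mathcal L^{n,\infty}$, and $\mathrm{Tr}_\omega(1+D^2)^{-n/2}\neq0$ for some Dixmier trace. Second, the polynomial equation of \cite[\S13]{CDV1} holds with some constant $c\neq0$:
\begin{equation}
\begin{array}{ll}
\tr\big((e-\tfrac12)[D,e]^{2m}\big)=c\,\chi&\mbox{if }n=2m,\\[4pt]
\tr\big(U[D,U^*]([D,U][D,U^*])^m\big)=c&\mbox{if }n=2m+1.
\end{array}
\label{poly}
\end{equation}
Here $\tr$ is the matrix trace and $\chi$ is the grading; we put $\chi=1$ in the odd case. We do not require a real structure or the first order condition. The unital $*$-representation of $\cA$ on $\mathcal H$ need not be faithful. Let $\overline\cA$ be the norm closure of its image.

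\medskip\noindent
We recall Connes' character formula \cite[IV.2.$\gamma$]{Cbook}, \cite{CPRS}. Let $z=\sum a_0\otimes\cdots\otimes a_n$ be a Hochschild cycle. The value on $z$ of the $n$-dimensional cyclic cocycle of the Fredholm module of $D$ is a nonzero universal multiple of
\[
\sum\mathrm{Tr}_\omega\big(\chi\,a_0[D,a_1]\cdots[D,a_n](1+D^2)^{-n/2}\big).
\]
For $n=2m$ take $z=\ch_m(e)$. Since the lower components vanish, $z$ represents the Chern character of $[e]-\frac q2[1]$ in $HC_n(\cA)$. For $n=2m+1$ take
\[
z=\sum U^{i_0}_{i_1}\otimes U^{*i_1}_{i_2}\otimes\cdots\otimes U^{*i_n}_{i_0}.
\]
Its normalized boundary is $1\otimes\ch_{m-\frac12}(U)=0$, and the value of the cocycle on $z$ is, up to a nonzero constant, the index pairing with $U$. In both cases (\ref{poly}) makes an index a nonzero multiple of the volume, as in \cite[\S I]{CL}. The index depends only on the class in the $K$-theory of $\overline\cA$, so we have the following.

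\begin{lemma}\label{index}
If $(\cA,s)$ has a Dirac operator, then $[e]-\frac q2[1]\neq0$ in $K_0(\overline\cA)$ for even $n$, and $[U]\neq0$ in $K_1(\overline\cA)$ for odd $n$.
\end{lemma}

\noindent Let now $n=3$. With the Pauli matrices $\sigma_k$, the sphere $S^3_\us$ of \cite{CDV1} is defined by the unitarity of
\begin{equation}
U=x^0+i\sum_{k=1}^3e^{i\varphi_k}\sigma_kx^k,\qquad x^{\mu*}=x^\mu .
\label{U}
\end{equation}
Put $\varphi_0=0$. By \cite[\S2]{CDV1}, the equivalence class of $S^3_\us$ depends only on the four points $e^{2i\varphi_\mu}$ of the circle, up to permutation and common rotation. The critical curve $C_+$, which gives the $\theta$-deformations, corresponds to the configurations $\{a,a,b,b\}$. The critical curve $C_-$, which gives their involutive twists, corresponds to the configurations $\{a,-a,b,-b\}$.

\begin{theo}\label{metric}
The following conditions are equivalent.

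$(i)$ The sphere $S^3_\us$ has a Dirac operator.

$(ii)$ The class of $U$ is nonzero in $K_1$ of the universal $C^*$-algebra of $S^3_\us$.

$(iii)$ Up to equivalence, $\us\in C_+\cup C_-$.
\end{theo}

\noindent Lemma \ref{index} shows that $(i)$ implies $(ii)$.

\medskip\noindent
{\sl $(ii)$ implies $(iii)$.} Suppose that $(iii)$ fails. The four points cut the circle into four arcs, some of which may have length zero. We claim that there are two consecutive arcs of total length less than $\pi$ such that the other two arcs have positive length. There are three cases.
\begin{itemize}
\item No arc has length zero. If the claim failed, every two consecutive arcs would have total length exactly $\pi$. This is the configuration $C_-$.
\item Exactly one arc has length zero. One of its two neighbours has length less than $\pi$, and we take these two arcs.
\item At least two arcs have length zero. As the configuration is not $C_+$, there are exactly two and they are consecutive. We take them.
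\end{itemize}
Give the index $0$ to the point between the other two arcs. We may then assume that
\[
0<\varphi_k<\pi,\qquad|\varphi_k-\varphi_l|<\pi/2\qquad(1\leq k,l\leq3).
\]
Put $T_k=\cot\varphi_k$, $y^0=x^0$ and $y^k=\sin\varphi_k\,x^k$. Below, $(k,l,m)$ is a cyclic permutation of $(1,2,3)$. We have
\[
1+T_lT_m=\frac{\cos(\varphi_l-\varphi_m)}{\sin\varphi_l\sin\varphi_m}>0 .
\]

For $w\in\C^3$ let $U_w=y^0+i\sum w_k\sigma_ky^k$. Expanding in the Pauli matrices shows that
\begin{equation}
U_wU_w^*=U_w^*U_w=(y^0)^2+\sum_k|w_k|^2(y^k)^2
\label{scalar}
\end{equation}
holds if and only if, for $k=1,2,3$,
\begin{equation}
\begin{array}{rcl}
\mathrm{Re}(w_k)\,[y^0,y^k]_-&=&i\,\mathrm{Im}(w_l\bar w_m)\,[y^l,y^m]_+\,,\\[3pt]
\mathrm{Re}(w_l\bar w_m)\,[y^l,y^m]_-&=&-i\,\mathrm{Im}(w_k)\,[y^0,y^k]_+\,.
\end{array}
\label{six}
\end{equation}
For $w_k=T_k+i$ we have $U_w=U$, and (\ref{six}) are the quadratic relations of $S^3_\us$. For $0\leq r\leq1$ define
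\[
d_k=1+(1-r^2)T_lT_m>0,\qquad w_k(r)=rT_k\sqrt{d_k}+i\sqrt{d_ld_m}\,.
\]
Since $r^2T_lT_m+d_k=1+T_lT_m$ and $T_md_m-T_ld_l=T_m-T_l$, we get
\[
w_l(r)\overline{w_m(r)}=(1+T_lT_m)\sqrt{d_ld_m}+i\,r\,(T_m-T_l)\sqrt{d_k}\,.
\]
Therefore the two relations (\ref{six}) for $w(r)$ are those for $w(1)=(T_k+i)$, multiplied by $r\sqrt{d_k}$ and by $\sqrt{d_ld_m}$ respectively. So (\ref{scalar}) holds for every $r$. No $w_k(r)$ vanishes and $\sum(x^\mu)^2=1$, so the right-hand side of (\ref{scalar}) is bounded below by a positive constant. Hence $U_{w(r)}$ is a continuous path of invertible matrices over the $C^*$-algebra. It joins $U$ to
\[
U_{w(0)}=y^0-\sum_k\sqrt{d_ld_m}\,\sigma_ky^k ,
\]
which is {\sl hermitian}. An invertible hermitian element $h$ is joined to $i$ by the invertible elements $h\cos u+i\sin u$. So $[U]=0$.

\medskip\noindent
{\sl $(iii)$ implies $(i)$.} For $\us\in C_+$ this is the last theorem of \cite[\S13]{CDV1}. For $\us\in C_-$ we may take $(\varphi_1,\varphi_2,\varphi_3)=(\psi,\frac\pi2,\psi+\frac\pi2)$. Let $U'$ be the unitary (\ref{U}) for the parameters $(\psi,0,\psi)$, which are of type $C_+$. Let $y^\mu$ be its coordinates and $(\mathcal H,D)$ a Dirac operator for it. Choose anticommuting hermitian unitaries $\alpha,\beta$ on $\C^2$, and define on $\mathcal H\otimes\C^2$
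\[
x^0=y^0\otimes\alpha,\quad x^1=y^1\otimes\alpha,\quad x^2=y^2\otimes\beta,\quad x^3=y^3\otimes\beta .
\]
Let $U$ be given by (\ref{U}) with these operators. On the two eigenspaces of the hermitian unitary $i\alpha\beta$, the matrix $\alpha U$ is equal to $U'$ and to $\sigma_1U'\sigma_1$. So $U$ is unitary, and the $x^\mu$ define a representation of $S^3_\us$. The left-hand side of (\ref{poly}) for $U$ and $D\otimes1$ is conjugate by $\alpha$ to the same expression for $\alpha U$. The latter equals $c$ on both eigenspaces. Regularity and summability are unchanged, so $D\otimes1$ is a Dirac operator. $\square$

\medskip\noindent
The same mechanism operates in higher dimensions. It applies for every $n\geq3$, since one can take $\mathfrak g=\mathfrak{su}(2)\oplus\R^{n-3}$ below.

\begin{theo}\label{nolie}
None of the spheres $S^n_{\mathfrak g,\phi}$ has a Dirac operator.
\end{theo}

\noindent For $0\leq r\leq1$ put
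\[
s_r=\sum_{a\leq n}\gamma_a\otimes y^a+(r\cos\phi\,\gamma_N+\sin\phi\,\Xi)\otimes t .
\]
By (\ref{env}), in any representation,
\[
s_r^2=\sum(y^a)^2+(r^2\cos^2\phi+\sin^2\phi)\,t^2\geq\sin^2\phi .
\]
We have $s_1=s$, and $s_0$ anticommutes with $\gamma_N$. The path $s_r$, followed by the path $s_0\cos u+\gamma_N\sin u$, joins $s$ to the constant $\gamma_N$ through invertible odd hermitian elements. So the class in Lemma \ref{index} vanishes. $\square$

\section{Further prospect}\label{further}

Near the round sphere, the equations (\ref{ch}) are now reduced in every dimension to the Jacobi identity (\ref{cone}). Three points are not settled here.

First, Theorem \ref{main} is local. It says nothing about components of $\fM_n$ which do not contain the round sphere. Second, Theorem \ref{reg} allows countably many exceptions on each arc. Exceptions do occur far from the round sphere, for instance at the degenerate values of $\us$ found in \cite{CDV1}. We do not know whether any occur close to it. At such a point the algebra $\cA_{\Gamma(\pi)}$ would still satisfy the equations, but we have not proved that its volume form would be nonzero. Third, for general $\pi$ we have not constructed representations on a Hilbert space.

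Theorems \ref{metric} and \ref{nolie} show that a nonzero Hochschild volume class is far from sufficient for the existence of a metric. Together with the infinitesimal results of \cite{Haw}, they suggest that in every dimension the only spheres close to the round one which have a Dirac operator are the $\theta$-deformations. We have proved this for $n=3$ only.

\section{Appendix: Koszul algebras over a local ring}

The following is a form of the Koszul deformation principle \cite{Dr}, \cite[Ch.~6]{PP}. We give the proof because we need it both for test rings and for valuation rings.

\begin{lemma}\label{koszul}
Let $R$ be a local ring with residue field $\kappa$. Let $\Lambda$ be a flat graded $R$-algebra with $\Lambda_0=R$, and assume that $\Lambda\otimes_R\kappa$ is Koszul. Then $\Lambda=T(V)/(\Rel)$ is quadratic, with $V=\Lambda_1$. The modules
\[
K_j=\bigcap_iV^{\otimes i}\otimes\Rel\otimes V^{\otimes(j-2-i)}
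\]
are direct summands of $V^{\otimes j}$, and the Koszul complex $\Lambda\otimes K_\bullet$ is a resolution of $R$. The dual algebra $\Lambda^!$ is flat, with $\Lambda^!_j=K_j^*$, and it reduces to $(\Lambda\otimes_R\kappa)^!$.
\end{lemma}

\noindent The kernel of a surjection of flat graded modules is flat and is a direct summand over $R$. Its reduction is the kernel of the reduced map. We construct by induction flat graded $\Lambda$-modules $M_j$ which reduce to the minimal syzygies of $\kappa$, starting with $M_0=R$. By the Koszul property the reduction of $M_j$ is generated by its lowest component, in degree $j$. By Nakayama's lemma, $M_j$ is generated by its component $K'_j$ of degree $j$. We let $M_{j+1}$ be the kernel of $\Lambda\otimes K'_j\to M_j$.

This gives a linear free resolution of $R$. The statements for $M_1$ and $M_2$ say that $\Lambda$ is generated by $V$, with quadratic relations $\Rel=K'_2$. By construction $K'_j$ is a direct summand of $V\otimes K'_{j-1}$, and it is the kernel of the map $V\otimes K'_{j-1}\to\Lambda_2\otimes K'_{j-2}$. By induction $K'_j=K_j$, and the resolution is the Koszul complex.

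Finally $\Lambda^!$ reduces to the dual of $\Lambda\otimes_R\kappa$, since $\Rel$ is a direct summand. By Nakayama's lemma, $\Lambda^!_j$ is generated by as many elements as the rank of $K_j$. It maps onto the free module $K_j^*$, since $K_j$ is a direct summand of $V^{\otimes j}$. This map is therefore an isomorphism. $\square$

\end{document}
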